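\documentclass[pra,twocolumn]{revtex4}
\usepackage{amsmath,amsfonts,amssymb}
\newcommand{\ii}{\mathrm{i}}

\begin{document}
\title{Parity gap and topological superfluids beyond mean field in $s$-wave quantum gases}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A spin-dependent optical lattice can convert the $s$-wave attraction between fermionic atoms into $p$-wave pairing. However, the predicted topological superfluid and its gap rest on mean-field theory. Here we give a number-conserving version of the scheme in which both can be proved. It uses spin-conserving tunneling, on-site attraction and a uniform radio-frequency field. In the flat-band limit, at one field strength, its ground states are known exactly and carry Majorana boundary modes. In three dimensions we prove that, throughout an interval of densities, the wrong fermion parity costs an energy bounded below independently of the system size, and that the favored parity switches with the boundary condition. In one and two dimensions we prove that this gap closes. The second result also applies to the known solvable chiral superconductors in flat Chern bands, for which a gap has been assumed.
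\end{abstract}
\maketitle

The Majorana modes of a topological superfluid are useful because an energy gap separates them from the fermions of the bulk \cite{kitaev,read}. Wang, Zheng, Pu, Zou and Guo proposed to obtain such a superfluid from an ordinary $s$-wave Fermi gas, by holding its two spin states in displaced lattices and coupling them with a radio-frequency (RF) field \cite{wang}. Their scheme avoids both spin-orbit coupling and higher orbitals. Its analysis, however, is a mean-field calculation, which guarantees neither the uniform superfluid nor its gap. Their one dimensional (1D) model is an XXZ chain, which phase separates once the attraction exceeds twice the tunneling \cite{yang}, about a third of the value they use. Phase separation also competes with pairing in their 2D model \cite{ma}.

When the atom number is conserved, a neutral superfluid has gapless collective modes. The quantity that replaces the mean-field gap is the \textit{parity gap}, the energy cost of the wrong fermion parity. A topological superfluid is recognized by a switch of the favored parity between periodic and antiperiodic boundary conditions, and this criterion requires the parity gap to survive the thermodynamic limit \cite{ortiz,lapa}. Rigorous results exist for long-range couplings \cite{ortiz,lapa,lapalevin}. For short-range interactions, exact topological ground states are known in two-wire models \cite{iemini,lang}, in a general family of parent Hamiltonians \cite{zwang}, and, closest to our work, in flat bands with local attraction \cite{han}. There the gap has been inferred from equal-time correlations \cite{iemini} or explicitly assumed \cite{han}. It can be calculated for $s$-wave flat-band superfluids \cite{herzog}, but by means of a pseudospin symmetry that the topological models lack.

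In this work we modify the lattice of Ref.~\cite{wang} so that its ground states become exact, and we decide whether they have a parity gap. The answer depends on the dimension. In 1D and 2D an unpaired atom can dig a dilute bubble in the condensate at vanishing cost, and the gap closes [Eq.~(\ref{nogap})]. In 3D the gap stays open [Eq.~(\ref{main})]. This is our main result. To our knowledge, no published work proves such a gap for a topological superfluid with a finite-range, number-conserving Hamiltonian.

\textit{Lattice model.}
Fermions in two hyperfine states $A$ and $B$ occupy a lattice $\Lambda$ of $M$ sites, grouped into $L^d$ identical cells, with periodic or antiperiodic boundary conditions. We write $|i-j|$ for the maximum-norm distance between the cells of sites $i$ and $j$. A spin-dependent superlattice divides the sites into dimers and four-site rings, differently for the two states, and atoms tunnel only within these clusters:
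\begin{align}
H_{\rm lat}={}&t\sum_{ij}\big[(1+\ii\Gamma^A)_{ij}a_i^\dag a_j+(1+\ii\Gamma^B)_{ij}b_i^\dag b_j\big]\notag\\
&+\sum_j\big[\Omega(a_j-b_j)^\dag(a_j-b_j)-Ua_j^\dag b_j^\dag b_ja_j\big].
\label{lat}
\end{align}
Here $U>0$ is the contact attraction and $\Omega$ is the RF coupling. The diagonal one-body terms only fix the chemical potential. The matrices $\Gamma^{A,B}$ are real and antisymmetric. A dimer has $\Gamma_{12}=1$. A ring has $\Gamma_{12}=\Gamma_{23}=\Gamma_{34}=\Gamma_{14}=1/\sqrt2$ and so encloses flux $\pi$. In both cases $\Gamma^2=-1$.

We have three geometries in mind. In 1D, $A$ dimers and $B$ dimers alternate along a chain. In 2D, each cell contains one $A$ ring, whose corners are joined by $B$ dimers to the rings of the four adjacent cells. In 3D, each cell contains two $A$ rings. The $B$ dimers join rings of the first kind along $x$, rings of the second kind along $y$, and the two kinds alternately along $z$. Opposite corners of a ring point in opposite directions.

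Our proof of the gap uses only the following properties, which these examples share. Call $(i,j)$ a \textit{bond} if $\Gamma^A_{ij}\ne\Gamma^B_{ij}$. Each cell contains a bond and is connected by its own bonds, face-adjacent cells are joined by a bond, and $\Gamma^{A,B}_{ij}=0$ for $|i-j|\ge2$.

The tunneling term has flat bands at $0$ and $2t$. We take $t\to\infty$, which replaces $a$ and $b$ by $\bar a=P^Aa$ and $\bar b=P^Bb$, where $P^\sigma=(1-\ii\Gamma^\sigma)/2$. The lower band has $M$ modes. Let $\alpha_j=(\bar a_j+\bar b_j)/\sqrt2$ and $\beta_j=(\bar a_j-\bar b_j)/\sqrt2$. Since $\{\alpha_j,\alpha_j^\dag\}=1/2$ and $\alpha_j\beta_j=\bar b_j\bar a_j$, the choice $\Omega=U/4$ gives
\begin{equation}
H=U\sum_jK_j^\dag K_j~,\qquad K_j=\alpha_j^\dag\beta_j~.
\label{H}
\end{equation}
This is the Hamiltonian we study. Positive forms of this type, and the BCS states they annihilate, go back to Refs.~\cite{diehl,iemini,zwang}. That they arise from a projected local attraction was found in Ref.~\cite{han}. In 1D each dimer supplies one orbital, and Eq.~(\ref{H}) is the spinless chain of Ref.~\cite{wang} with tunneling $U/8$ and nearest-neighbor attraction $U/4$.

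From now on $U=1$, and $E_0(N)$ is the lowest energy with $N$ atoms. The letter $C$ denotes constants independent of $L$, and $L$ is taken sufficiently large.

\textit{Exact ground states.}
The basic anticommutator is antisymmetric,
\begin{equation}
\{\beta_i,\alpha_j^\dag\}=\omega_{ij}~,\qquad \omega=\ii(\Gamma^B-\Gamma^A)/4~,
\end{equation}
and all anticommutators vanish at distance two or more. For any $z>0$ the operators $\xi_j=\beta_j+z\alpha_j^\dag$ therefore anticommute with one another. As in Ref.~\cite{zwang} we introduce
\begin{equation}
K_{ij}=\alpha_i^\dag\beta_j+\alpha_j^\dag\beta_i=\alpha_i^\dag\xi_j+\alpha_j^\dag\xi_i~,
\end{equation}
so that $K_{jj}=2K_j$. Direct calculation gives
\begin{gather}
[\xi_k,K_{ij}]=\omega_{ki}\xi_j+\omega_{kj}\xi_i~,\label{c1}\\
[K_{ij},K_k]=\omega_{jk}K_{ik}+\omega_{ik}K_{jk}~,\label{c2}\\
\chi_kK_{ij}+\chi_iK_{jk}+\chi_jK_{ki}=0\quad(\chi=\alpha^\dag\text{ or }\beta).\label{c3}
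\end{gather}

At $z=1$ we have $\xi_j=(\gamma_j^A+\ii\gamma_j^B)/2$, with $\gamma_j^A=\sqrt2(\bar a_j+\bar a_j^\dag)$ and $\gamma_j^B=\sqrt2\,\ii(\bar b_j-\bar b_j^\dag)$. Because $P^\sigma_{ij}+P^\sigma_{ji}=\delta_{ij}$, these are canonical Majorana operators, and the $\xi_j$ form a complete set of canonical fermions. Their vacuum $\Psi$ is annihilated by every $K_{ij}$, and so is each of its $N$-atom components $\Psi_N$. We call its parity $\mathcal P=(-1)^N$ the \textit{right} parity, and the other one \textit{wrong}. The atom number is
\begin{equation}
\hat N=\frac M2-\frac{\ii}{4}\sum_{\sigma,ij}\Gamma^\sigma_{ij}\gamma_i^\sigma\gamma_j^\sigma~.
\label{N}
\end{equation}
In $\Psi$ it has mean $M/2$. Its variance is at most $M/2$, as in any pure Gaussian state of $M$ modes.

To see which $\Psi_N$ are nonzero, define for a union of cells $X$
\begin{equation}
r_X=\frac1{|X|}\sum_{j\in X}(\alpha_j\alpha_j^\dag+\beta_j^\dag\beta_j)~,\qquad c_0\le r_X\le1~.
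\label{r}
\end{equation}
The lower bound holds with a fixed $c_0>0$, because each cell contains a bond and $|\omega_{ij}|\,\|v\|\le\|\alpha_j^\dag v\|+\|\beta_iv\|$ for every vector $v$. The operators $\rho_\alpha=\sum_j\alpha_j\alpha_j^\dag$ and $\rho_\beta=\sum_j\beta_j^\dag\beta_j$ obey $\rho_\beta-\rho_\alpha=\hat N-M/2$. Hence they commute, and
\begin{equation}
\rho_\alpha,\rho_\beta\ge c_0M/4\quad\text{for }|N-M/2|\le c_0M/2~.
\label{rho}
\end{equation}
The relation $\beta_j\Psi_{N+2}=-\alpha_j^\dag\Psi_N$ now shows that consecutive components in this range vanish together. They cannot all vanish, given the mean and variance. Thus $E_0(N)=0$ for every right-parity $N$ in the range.

These states are pair condensates. With $D=\sum_j\bar b_j\bar a_j$, reordering the terms with $|i-j|\ge2$ gives
\begin{equation}
\sum_{ij}K_{ij}^\dag K_{ij}=2(\rho_\alpha\rho_\beta-D^\dag D)+O(M)
\label{odlro}
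\end{equation}
in operator norm. Therefore $\langle D^\dag D\rangle\ge c_0^2M^2/16-O(M)$ in the normalized $\Psi_N$, which is off-diagonal long-range order.

In our three geometries the states are also topological. In terms of the $\gamma$'s, the state $\Psi$ does not depend on $\Gamma$. By Eq.~(\ref{N}), reversing the sign of one $B$ dimer changes its occupation from $n$ to $1-n$, and so reverses $\mathcal P$. Changing one boundary condition reverses $L^{d-1}$ such dimers. Consequently
\begin{equation}
\mathcal P_{\rm periodic}=-\mathcal P_{\rm antiperiodic}\qquad(L\text{ odd}).
\label{switch}
\end{equation}
For $d>1$ this is the signature of a weak topological superfluid. An open boundary is made by omitting the $B$ dimers that cross it, together with the second line of Eq.~(\ref{lat}) on their sites. The operator $\gamma_j^A$ on each such site anticommutes with all remaining $\xi$'s, so it maps their zero-energy vacua into one another. This gives one Majorana zero mode per surface cell. It remains to decide whether the wrong parity costs a finite energy.

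\textit{1D and 2D lattice models.}
For $d\le2$ it does not. We show that some wrong-parity $N$ with $|N-M/2|\le\sqrt M$ has
\begin{equation}
E_0(N)\le C(\ln L)^{-2/3}~.
\label{nogap}
\end{equation}

Let $c(f)$ annihilate the orbital $f$, and put $P=P^A\oplus P^B$ and $|j\pm\rangle=(|jA\rangle\pm|jB\rangle)/\sqrt2$. Then $\alpha_j=c(P|j+\rangle)$ and $\beta_j=c(P|j-\rangle)$. By Eq.~(\ref{switch}), $\Psi$ is odd on some torus. Its component with the fewest atoms is then not the vacuum, yet every $\beta_j$ annihilates it. The band therefore contains a state orthogonal to all $|j-\rangle$, which can be taken to be a Bloch wave. On any large torus, multiply this wave by a tent function of radius $\ell=L^{1/8}$, project with $P$, and normalize. The projection changes it by a relative amount $O(1/\ell)$, so the resulting orbital $f$ satisfies
\begin{equation}
\sum_j|\langle j{-}|f\rangle|^2+\sum_{|j|>\ell}|\langle j{+}|f\rangle|^2\le C\ell^{-2}~.
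\label{f}
\end{equation}

Next we dilute the condensate around $f$. Let $\theta_j=\epsilon<1$ for $|j|\le\ell$, let $\theta_j=1$ for $|j|\ge\ell^2$, and interpolate linearly in $\ln|j|$. For $d\le2$ we have $\sum|\nabla\theta|^2\le C/\ln L$. The same bound holds for the squared Hilbert-Schmidt norm of $J=[\theta,P]$. On the band, $\Theta=P\theta P\ge\epsilon$. Apply $\Theta$ to every atom of $\Psi$ and normalize. The result $\Phi$ is a Gaussian state annihilated by $c(\Theta^{-1}P|j-\rangle)+c^\dag(\Theta P|j+\rangle)$. Multiplying this operator by $\theta_j$ and using $\Theta P|j\pm\rangle=\theta_jP|j\pm\rangle+PJ|j\pm\rangle$, we find
\begin{equation}
\sum_j\|(\beta_j+\theta_j^2\alpha_j^\dag)\Phi\|^2\le\frac{C}{\epsilon^2\ln L}~.
\label{bubble}
\end{equation}
Since $(\alpha_j^\dag)^2=0$, this also bounds $\sum_j\|K_j\Phi\|^2$.

The operator $\gamma=c(f)+c^\dag(f)$ is unitary and reverses the parity. Moreover
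\[
[K_j,\gamma]=\langle j{-}|f\rangle\alpha_j^\dag-\langle f|j{+}\rangle\beta_j~.
\]
For $|j|\le\ell$, Eq.~(\ref{bubble}) lets us replace $\beta_j\Phi$ by $-\epsilon^2\alpha_j^\dag\Phi$. With Eq.~(\ref{f}), the energy of $\gamma\Phi$ is then at most $C(\epsilon^{-2}/\ln L+\ell^{-2}+\epsilon^4)$. We choose $\epsilon^6=1/\ln L$.

Finally, $\Theta-1$ has rank $O(L^{d/4})$ on the band. The spaces of linear annihilators of $\gamma\Phi$ and $\Psi$ thus share a subspace of that codimension. Their one-body density matrices differ by a matrix of rank $O(L^{d/4})$, so their mean atom numbers differ by $o(\sqrt M)$. By Chebyshev's inequality, $\gamma\Phi$ has weight at least $1/3$ in $|N-M/2|\le\sqrt M$. Since $H\ge0$ conserves $N$, Eq.~(\ref{nogap}) follows.

The argument needs only the form (\ref{H}), a smooth Bloch projector, a BCS state annihilated by $\beta_j+z\alpha_j^\dag$ at fixed $z$, and a Bloch wave with no weight on the orbitals $|j-\rangle$. The models of Ref.~\cite{han} have the first three properties. If the band has nonzero Chern number they also have the fourth, because a nowhere vanishing Bloch component would define a global gauge. Equation~(\ref{nogap}) then holds with $M/2$ replaced by the mean number of the BCS state. The charge-one gap assumed for these 2D Chern-band models therefore closes in the thermodynamic limit.

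\textit{3D lattice model.}
In 3D the same Bloch wave exists, so an isolated atom can have arbitrarily small energy. A gap must come from the stiffness of the condensate. We prove that there are constants $\Delta,\nu_0>0$ such that, for all large $L$, all the boundary conditions above, and all $|N-M/2|\le\nu_0M$,
\begin{equation}
E_0(N)\;\begin{cases}=0~,&(-1)^N=\mathcal P~,\\ \ge\Delta~,&(-1)^N=-\mathcal P~.\end{cases}
\label{main}
\end{equation}
The first line has already been shown. For the second we temporarily add a vanishingly weak pinning field,
\begin{equation}
H_z=H+\lambda\sum_j\xi_j^\dag\xi_j~,\qquad\lambda=L^{-23/8}~,
\end{equation}
with $1/2\le z\le2$. All constants below are uniform in $z$. We show in turn that (i) a low-energy condensate is rigid, (ii) its $\xi$ quasiparticles rarely form large clusters, (iii) the wrong parity then costs a finite energy under $H_z$, and (iv) the pinning field can be removed. We repeatedly use the standard bound $\|[g(A),O]\|\le\|[A,O]\|\int|\tau\hat g(\tau)|d\tau$ for Hermitian $A$ and $g(x)=\int\hat g(\tau)e^{\ii\tau x}d\tau$.

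(i) \textit{Rigidity.} For an arbitrary vector $v$ and sets of sites $X,Y$, define
\begin{align*}
h(X)&=\sum_{j\in X}\|K_jv\|^2~,\\
e(X,Y)^2&=\frac1{|X||Y|}\sum_{i\in X,\,j\in Y}\|K_{ij}v\|^2~.
\end{align*}
The second quantity measures the mismatch between the condensates in $X$ and $Y$. If $(j,k)$ is a bond, Eq.~(\ref{c2}) with $i=j$ expresses $K_{jk}$ through $[K_j,K_k]$. For general $i$ it then bounds $\|K_{ik}v\|$ in terms of $\|K_{ij}v\|$, $\|K_jv\|$ and $\|K_kv\|$. Following a path of bonds inside a box of cells $X$ gives
\begin{equation}
\|K_{ij}v\|^2\le C_X\,h(X)\qquad(i,j\in X),
\label{local}
\end{equation}
where $C_X$ depends only on the size of the box.

For large boxes we need a triangle inequality. Let $X,Y,W$ be any three cubes of side $\ell$. Define $\tilde e(X,Y)$ like $e(X,Y)$, with $K_{ij}v$ replaced by $r_X^{-1/2}r_Y^{-1/2}K_{ij}v$. By Eq.~(\ref{r}), $e\le\tilde e\le e/c_0$. The commutators of the operators $r^{-1/2}$ with one another and with any $\chi_k$ have norm $O(\ell^{-3})$.

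Apply Eq.~(\ref{c3}) to $v$ and multiply on the left by $r_W^{-1/2}r_X^{-1/2}r_Y^{-1/2}$. Take the root mean square over $i\in X$, $j\in Y$, $k\in W$, with the squares summed over the two choices of $\chi$. In each of the three terms, move $\chi$ and the factor $r^{-1/2}$ of its own cube to the left. Every error still multiplies the same vector $Kv$, so it is a relative error $O(\ell^{-3})$. Since
\[
\frac1{|W|}\sum_{k\in W,\,\chi}\|\chi_kr_W^{-1/2}v'\|^2=\|v'\|^2
\]
for every $v'$, we obtain for large $\ell$
\begin{equation}
\tilde e(X,Y)\le(1+C\ell^{-3})\,[\tilde e(X,W)+\tilde e(W,Y)]~.
\label{triangle}
\end{equation}

We can now average over paths, as is done for exclusion processes \cite{diaconis}. Let $p(\ell)$ be the best constant in $e(X,Y)^2\le p(\ell)h(X\cup Y)$ for equal or face-adjacent cubes of side $\ell$. It is finite by Eq.~(\ref{local}). Fix a large integer $s$, take $\ell\ge s$, and divide two such cubes of side $s\ell$ into subcubes of side $\ell$. Their $e^2$ is the average of $e^2$ over pairs of subcubes. Join each pair by a path that changes one coordinate after another. It has at most $4s$ steps, so the factors in Eq.~(\ref{triangle}) have a bounded product. By the Cauchy-Schwarz inequality, $e^2$ for the pair is at most $Cs$ times the sum of $e^2$ over the steps. A given step is used by a fraction at most $Cs^{-2}$ of the pairs. (A coinciding pair counts as one step.) Hence $p(s\ell)\le C_0p(\ell)/s$, with $C_0$ independent of $s$ and $\ell$. For $s\ge C_0^4$, iteration gives
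\begin{equation}
e(X,X)^2\le C\ell^{-3/4}h(X)
\label{poincare}
\end{equation}
for every cube of side $\ell=s^n$. This also holds for $X=\Lambda$ and $\ell=L$: cover the torus by a grid of boundedly many such cubes, allowing overlap where the grid closes, and use Eq.~(\ref{triangle}).

(ii) \textit{Large clusters are rare.} Write $H_z=\sum_\mu Q_\mu^\dag Q_\mu$, where $Q_\mu$ runs over the $K_j$ and the $\sqrt\lambda\,\xi_j$, and let $y_\mu$ be the position of $Q_\mu$. Let $\phi$ be a normalized eigenvector of $H_z$ with energy $E\le1$. We first note that
\begin{equation}
\sum_{\mu_1,\dots,\mu_n}\|Q_{\mu_n}\cdots Q_{\mu_1}\phi\|^2\le C_nE~.
\label{moments}
\end{equation}
Indeed, a $k$-fold commutator of $H_z$ with $Q_\mu$ is a sum of boundedly many local products, each ending on the right in some $Q_{\mu'}$ near $y_\mu$. Commuting $(1+H_z)^k$ through $Q_\mu$ therefore gives
\[
\sum_\mu\|(1+H_z)^kQ_\mu v\|^2\le C_k\|H_z^{1/2}(1+H_z)^kv\|^2~.
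\]
Using this for $k=0,1,\dots,n-1$ in succession proves Eq.~(\ref{moments}).

Next we bound a single $\xi_i$. Put $u(X)^2=|X|^{-1}\sum_{j\in X}\|\xi_jv\|^2$. We have
\[
\alpha_j^\dag\xi_i=K_{ij}-\alpha_i^\dag\xi_j~,\qquad\beta_j\xi_i=-zK_{ij}-\beta_i\xi_j~.
\]
Together with $r_Y\ge c_0$, these identities imply
\begin{equation}
u(X)^2\le C_1[e(X,Y)^2+u(Y)^2]
\label{step}
\end{equation}
for any set $X$ and any union of cells $Y$. The constant $C_1$ does not depend on $s$, so we may also require $s\ge C_1^{16}$.

Fix a radius $R$ and a cell $x$. Let $X_1\subset X_2\subset\cdots$ be the cubes of side $s^n\le L/4$ that extend in the positive directions from the corner cell $x+(R+2)(1,1,1)$. Call the largest one $X_*$. For $|i-x|\le R$, iterate Eq.~(\ref{step}) along $\{i\},X_1,X_2,\dots$, using $e(X_{n-1},X_n)^2\le s^3e(X_n,X_n)^2$ and Eq.~(\ref{poincare}). The coefficient of $h(X_n)$ is at most $Cs^{-11n/16}$. In the last term, the coefficient of each $\lambda\|\xi_jv\|^2$ is at most $CL^{1/16-3}/\lambda=CL^{-1/16}$. With $w(y)=(1+|y|)^{-1/16}$ we thus have
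\begin{equation}
\|\xi_iv\|^2\le C\!\sum_{j\in X_1}\!\|K_{ij}v\|^2+C\!\sum_{y_\mu\in X_*}\!w(y_\mu-x)\|Q_\mu v\|^2 .
\label{hardy}
\end{equation}

Take $49$ sites $i_1,\dots,i_{49}$ within distance $R$ of $x$ and at mutual distance at least two. Apply Eq.~(\ref{hardy}) to the leftmost factor of $\xi_{i_1}\cdots\xi_{i_{49}}\phi$. The cube $X_*$ is at distance at least two from these sites. By Eq.~(\ref{c1}), each new operator $K_{i_1j}$ or $Q_\mu$ therefore passes through the other $\xi$'s, up to a sign.

When the new operator is a $Q_\mu$, we repeat the procedure with the next $\xi$. When it is a $K_{ij}$, we stop and bound the remaining $\xi$'s and the weights by constants. By Eqs.~(\ref{local}) and (\ref{moments}), the terms where we stop sum over $x$ to at most $CE$. The only other term is
\[
C\sum_{\mu_1,\dots,\mu_{49}}\Big[\prod_{n=1}^{49}w(y_{\mu_n}-x)\Big]\|Q_{\mu_{49}}\cdots Q_{\mu_1}\phi\|^2~.
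\]
By H\"older's inequality, the bracket summed over $x$ is at most $\sum_xw(x)^{49}$. This is bounded because $49/16>3$, so this term also contributes at most $CE$.

Let $m=49\cdot27\,n_c$, where $n_c$ is the number of sites per cell. Any $m$ sites contain $49$ at mutual distance at least two. Writing $\xi_T=\prod_{j\in T}\xi_j$, we conclude that for every fixed $R$
\begin{equation}
\sum_{|T|=m,\ {\rm diam}\,T\le R}\|\xi_T\phi\|^2\le C_RE~.
\label{sparse}
\end{equation}
The sum runs over the whole lattice, but the bound contains no factor of the volume.

(iii) \textit{The wrong parity costs energy.} Set $z=1$ for the moment, so that the $\xi_j$ are canonical. Let $T$ have odd size $k<m$. We claim that $\xi_T$ is a linear combination, with bounded coefficients, of commutators $[\xi_{T'},K_{ij}]$ with $|T'|=k$, where all sites lie within distance $6m$ of $T$.

Within that distance choose $(k+1)/2$ bonds $(p_n,q_n)$, each inside one cell, at distance at least two from $T$ and from one another. Put $\Xi_0=1$ and $\Xi_n=\Xi_{n-1}\xi_{p_n}\xi_{q_n}$. For $T_0\subset T$ with $|T_0|=k-2n+2$, and for $i\in T_0$, Eq.~(\ref{c1}) gives
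\begin{multline*}
[\xi_{T_0\setminus i}\,\xi_{q_n}\Xi_{n-1},K_{ip_n}]=\pm\omega_{q_np_n}\xi_{T_0}\Xi_{n-1}\\
+\sum_{l\in T_0\setminus i}\pm\omega_{li}\,\xi_{T_0\setminus\{i,l\}}\Xi_n~.
\end{multline*}
The first coefficient is nonzero, and the sum is empty when $|T_0|=1$. Induction on the odd number $|T_0|$ proves the claim.

Let $R_0=m(6m+1)$, let $V$ be the set of sites within distance $R_0$ of $T$, and let $\Pi^0_V$ project onto states with no quasiparticle in $V$. The operator $\alpha_i^\dag$ is a linear combination of $\xi_l$ and $\xi_l^\dag$ with $|l-i|\le1$, and $\Pi_V^0\xi_l^\dag=0$ for $l\in V$. Hence $\Pi_V^0K_{ij}\xi_{T'}$ is a combination of operators $\Pi_V^0\xi_{T''}$ with $|T''|=k+2$. The other half of each commutator ends in $K_{ij}$. We apply the claim again to $T''$, keeping $V$ fixed, until the size is at least $m$. This takes fewer than $m$ rounds, each extending the region by at most $6m+1$. Thus
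\begin{equation}
\Pi_V^0\xi_T=\sum_{i,j\in V}O_{ij}K_{ij}+\sum_{T''\subset V,\ |T''|=m}O_{T''}\xi_{T''}~,
\label{ideal}
\end{equation}
with bounded local operators $O$.

For sets $T$ of diameter at most $mR_0$, define the commuting projectors
\[
\Pi_T=\begin{cases}\xi_T^\dag\xi_T~,&|T|=m~,\\ \xi_T^\dag\Pi_V^0\xi_T~,&|T|<m,\ |T|\text{ odd}~.\end{cases}
\]
The first tests whether $T$ is occupied. The second tests whether $T$ is occupied and isolated. A wrong-parity configuration has an odd number of quasiparticles. If we link those within distance $R_0$, some connected component is odd. Either it has fewer than $m$ sites, or it contains a connected set of $m$ sites. In both cases some $\Pi_T$ equals one. The common kernel of the $\Pi_T$ therefore contains no wrong-parity vector.

Now restore $z$. The operator $S=z^{\hat N/2}$ commutes with $K_{ij}$ and conjugates $\xi_j|_{z=1}$ into $z^{-1/2}\xi_j$. It merely rescales creation and annihilation operators, so local operators stay local and bounded. Let $F_T$ be the orthogonal projector with the same kernel as the idempotent $S\Pi_TS^{-1}$. Then $\|F_T\phi\|$ is the distance from $\phi$ to this kernel, which is at most $\|S\Pi_TS^{-1}\phi\|$. Conjugating Eq.~(\ref{ideal}) by $S$, and using Eqs.~(\ref{local}) and (\ref{sparse}), we get
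\begin{equation}
\langle\phi|F|\phi\rangle\le CE~,\qquad F=\sum_TF_T~.
\label{upper}
\end{equation}

We bound $F$ below by the standard squaring argument \cite{knabe,fnw}. Each $F_T$ is even and local, so it commutes with all but boundedly many of the others. The sum $F_T+F_{T'}$ is continuous in $z$, its kernel has constant dimension, and at $z=1$ its spectrum lies in $\{0,1,2\}$. Given $\delta>0$, its nonzero spectrum thus lies above $1-\delta$ for $z$ near $1$. This means $\{F_T,F_{T'}\}\ge-\delta(F_T+F_{T'})$. The allowed interval of $z$ is independent of $L$, since up to translations and local sign changes there are finitely many overlapping pairs. The other pairs have nonnegative products. For small $\delta$ it follows that $F^2\ge F/2$.

The kernel of $F$ is the image under $S$ of the common kernel of the $\Pi_T$. Therefore $F\ge1/2$ on the wrong-parity sector. Comparing with Eq.~(\ref{upper}), we find constants $\Delta_0\in(0,1]$ and $\delta_0>0$ such that
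\begin{equation}
H_z\ge\Delta_0\quad\text{for the wrong parity and }|z-1|\le\delta_0~.
\label{pinned}
\end{equation}

(iv) \textit{Removing the pinning field.} Let $\psi$ be a normalized lowest state of $H$ at a wrong-parity $N$ with $|N-M/2|\le\nu_0M$. We may assume $E_0(N)\le1$ and $\nu_0\le c_0/4$. All vectors below then stay in the range of Eq.~(\ref{rho}), where we define
\[
G=(\rho_\alpha\rho_\beta)^{1/2},\quad\zeta=(\rho_\beta/\rho_\alpha)^{1/2},\quad Z=-G^{-1}D~.
\]
The operator $Z$ removes one pair. The commutators of $G/M$, $\zeta$ and $Z$ with one another, and with any $K_{ij}$, are $O(1/M)$. Equation~(\ref{odlro}) therefore becomes
\begin{equation}
1-Z^\dag Z=\tfrac12\sum_{ij}K_{ij}^\dag G^{-2}K_{ij}+O(1/M)~.
\label{Z}
\end{equation}
In particular $\|Z\|\le1+C/M$.

Put $\psi_k=Z^k\psi$ and $h_k=\langle\psi_k|H|\psi_k\rangle$ for $k\le q=\lfloor L^{1/2}\rfloor$. Commuting $K_j$ through $Z$ gives
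\[
h_{k+1}^{1/2}\le(1+C/M)h_k^{1/2}+CM^{-1/2}~,
\]
so $h_k\le E_0(N)+o(1)$. By Eqs.~(\ref{Z}) and (\ref{poincare}), each step changes the squared norm by at most $CL^{-3/4}$, so $\|\psi_k\|=1+o(1)$. The $\psi_k$ have different atom numbers, all of the wrong parity. Hence $\varphi=q^{-1/2}\sum_{k<q}\psi_k$ has norm $1+o(1)$ and satisfies
\[
\langle\varphi|H|\varphi\rangle\le E_0(N)+o(1)~,\quad\|(1-Z)\varphi\|\le CL^{-1/4}~.
\]

This fixes the phase of the condensate. To fix its amplitude, take $\epsilon=L^{-1/8}$ and a smooth function $g$ supported in $[-1,1]$ with $\sum_{n\in\mathbb Z}g(x-n)^2=1$. Put $\varphi_z=g\big((\zeta-z)/\epsilon\big)\varphi$ for $z\in\epsilon\mathbb Z$. Since $\rho_\beta-\rho_\alpha=\hat N-M/2$, only $O(1/\epsilon)$ values of $z$ occur, all with $|z-1|\le C\nu_0+\epsilon$. We choose $\nu_0$ so that this is less than $\delta_0$.

Each cutoff commutes with $K_j$ and $Z$ up to $O(1/\epsilon M)$. Because $\epsilon^{-3}/M\to0$, we have $\sum_z\langle\varphi_z|H|\varphi_z\rangle\le E_0(N)+o(1)$. For the pinning term we use the identity
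\[
\sum_j\xi_j^\dag\xi_j=\rho_\alpha(\zeta-z)^2+z\,[G(1-Z)+{\rm h.c.}]~.
\]
Its expectation in $\varphi_z$, summed over $z$, is at most $CM(\epsilon^2+L^{-1/4})$. After multiplication by $\lambda$ this is $O(L^{-1/8})$. Applying Eq.~(\ref{pinned}) to each $\varphi_z$ and summing gives $\Delta_0\le E_0(N)+o(1)$, uniformly in $N$. This proves Eq.~(\ref{main}) with $\Delta=\Delta_0/2$.

The gap also appears in the single-atom spectrum. For any local operator $O$ that is odd in the fermions, Eq.~(\ref{pinned}) shows that $O\Psi$ has no spectral weight below $\Delta_0$ with respect to $H_{z=1}$. As $L\to\infty$, the Lieb-Robinson bound \cite{lr} makes the corresponding time correlation function converge. Since $\lambda\to0$ and $\Psi$ is a product state, the limit is the same as for $H$ with receding open boundaries. The bulk spectrum in the infinite-volume state $\Psi$ thus has a hard gap, whereas the surface operators $\gamma_j^A$ act at zero energy.

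\textit{Experimental feasibility.}
The ingredients of Eq.~(\ref{lat}) are spin-dependent potentials \cite{mandel}, an $s$-wave attraction, a uniform RF field, and a flux $\pi$ through the rings of one spin state. Plaquette fluxes have been produced by laser-assisted tunneling without spin flips \cite{aidelsburger}. Apart from the boundary conditions our three lattices are bipartite, so a change of gauge makes all tunneling amplitudes real. The 3D superlattice is nevertheless more demanding than the lattices of Ref.~\cite{wang}.

The proof has definite limits. We take $t/U\to\infty$ before $L\to\infty$ and tune $\Omega=U/4$, where the compressibility is infinite. We have not proved stability under finite $t/U$ or under a change of $\Omega$. Our estimates establish that $\Delta/U$ and $\nu_0$ are positive, but are too crude to give useful numerical values.

In summary, we have shown without a mean-field approximation that an $s$-wave Fermi gas in a spin-dependent flat-band lattice can form a topological superfluid with gapped bulk fermions. (1) The model has exact ground states with long-range pair order and Majorana boundary modes, and it uses neither spin-orbit coupling nor higher orbitals. (2) In 3D its parity switch is accompanied by a size-independent gap over an interval of densities. (3) In 1D and 2D the gap closes, although the state $\Psi$ has strictly short-ranged fermion correlations. Such correlations therefore do not establish a gap.

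Finally, we note that the same dependence on dimension occurs for a random walker among mobile traps, whose survival probability decays exponentially only above two dimensions \cite{drewitz}. It remains open whether Eq.~(\ref{main}) extends to all fillings and to bands with exponential tails, and whether a finite compressibility restores the gap in 2D.

\end{document}
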